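\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{rhp}[Theorem]{Riemann--Hilbert Problem}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\uTT}{u^-_{\mathrm{TT}}}

\title{On the Real Poles of the Increasing Tritronqu\'ee Solutions\\ of the Painlev\'e-II Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the solution of the Painlev\'e-II equation with complex parameter $\alpha$ that behaves like $-\ii(x/2)^{1/2}$ in the sector $|\arg(x)|<\frac23\pi$. Miller proved that it has no real poles when $\alpha$ lies on one of the two half-lines $\pm\frac12+\ii p$, $p>0$. We prove the same for every $\alpha$ in the half-plane $\im\alpha\ge0$ and in the strip $|\re\alpha|<\frac12$. Both conditions are optimal: every horizontal line below the half-plane, and every vertical line outside the strip, contains a parameter for which there is a real pole. The parameters with a real pole form a countable union of analytic arcs. We also prove that there are infinitely many real poles if and only if $\alpha=\pm\frac12-\ii p$ with $p>0$.

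\medskip\noindent
\emph{Key words:} Painlev\'e-II equation; tronqu\'ee solutions; anharmonic oscillator.\\
\emph{Mathematics Subject Classification:} 33E17; 34M40; 34M55; 34M60.
\end{abstract}

\section{Introduction}

All solutions of the Painlev\'e-II equation
\begin{equation}\label{eq:PII}
\frac{\dd^2u}{\dd x^2}=xu+2u^3-\alpha,\qquad\alpha\in\mathbb C,
\end{equation}
are meromorphic, with simple poles of residue $\pm1$. For each $\alpha$, exactly one of them satisfies
\begin{equation}\label{eq:asymp}
\uTT(x;\alpha)=-\ii\Big(\frac x2\Big)^{1/2}+O\big(x^{-1}\big),\qquad x\to\infty,\qquad|\arg(x)|<\frac23\pi,
\end{equation}
uniformly in closed subsectors; see \cite[Chapter~11]{FIKN}, \cite{JM}, and Lemma~\ref{lem:dependence} below. It is one of the six \emph{increasing tritronqu\'ee} solutions. The others are $u^+_{\mathrm{TT}}(x;\alpha)=-\uTT(x;-\alpha)$ and the rotations of these two through $\pm\frac23\pi$, so it suffices to discuss $\uTT$. The negative real axis runs through the middle of the sector in which the poles accumulate. Our question is when the solution is nevertheless \emph{global}, that is, free of poles on $\mathbb R$.

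Complex values of $\alpha$ occur in several applications. The value $\frac12+\ii\ln(2)/(2\pi)$ governs a transition regime of the rogue wave of infinite order \cite{BLM}. The values $\frac12+\ii p$, $p>0$, describe the edge of the oscillatory region created by modulational instability \cite{ZGW}. Arbitrary complex values arise in the study of rational Painlev\'e-III functions \cite{BMS}.

The closest earlier work is that of Miller \cite{Miller}, who obtained two results on real poles from a Riemann--Hilbert representation of $\uTT$.
\begin{itemize}
\item If $\alpha=\pm\frac12+\ii p$ with $p>0$, then $\uTT(x;\alpha)$ is global and has no real zeros \cite[Theorem~1.4]{Miller}.
\item If $\alpha$ is not of the form $n+\frac12-\ii p$ with $n\in\mathbb Z$ and $p\ge0$, then $\uTT(x;\alpha)$ has no poles for large negative $x$, where it obeys explicit asymptotic formul\ae\ \cite[Theorem~1.2]{Miller}.
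\end{itemize}
The solution is also global for imaginary $\alpha$, because it is then imaginary on $\mathbb R$ and so cannot have a real residue there (cf.\ \cite[p.~297]{FIKN}). These global results depend on a Schwarz symmetry that is available only on special lines of the $\alpha$-plane. For other solutions of \eqref{eq:PII} with real $\alpha$, real poles are excluded or counted in \cite{CKV,DH}, and pole-free regions for $\alpha=0$ are found in \cite{Bertola,HXZ}. A recent treatment of the large-$x$ behavior for general complex parameters is \cite{ILTZ}.

Our first result replaces Miller's two half-lines by a half-plane and a strip. Half-integer values of $\alpha$ are allowed throughout.

\begin{Theorem}\label{thm:global}
If $\im\alpha\ge0$ or $|\re\alpha|<\frac12$, then $\uTT(x;\alpha)$ has no real poles. More precisely, if it has a real pole of residue $\pm1$, then $\im\alpha<0$, and $\re\big(\alpha\pm\frac12\big)$ is either zero or greater than $1$ in absolute value.
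\end{Theorem}

The absence of zeros does not extend to this region, since $\uTT(x;0)$ has infinitely many real zeros \cite{Miller}.

The next result decides, for every $\alpha$, whether the negative real axis is eventually free of poles. Only two of the half-lines left open in \cite[Theorem~1.2]{Miller} are true exceptions.

\begin{Theorem}\label{thm:finite}
The solution $\uTT(x;\alpha)$ has infinitely many real poles if and only if $\re\alpha=\pm\frac12$ and $\im\alpha<0$.
\end{Theorem}

In view of this, one might guess that all other parameters give global solutions. That is false. Let $\mathcal E$ be the set of $\alpha\in\mathbb C$ for which $\uTT(x;\alpha)$ has at least one real pole.

\begin{Theorem}\label{thm:sharp}
The set $\mathcal E$ is a countable union of real-analytic arcs. It has unbounded intersection with every vertical line outside the strip $|\re\alpha|<\frac12$. Its projections on the two axes are
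\[
\{\re\alpha:\alpha\in\mathcal E\}=\big({-}\infty,-\tfrac12\big]\cup\big[\tfrac12,\infty\big),\qquad\{\im\alpha:\alpha\in\mathcal E\}=(-\infty,0).
\]
\end{Theorem}

Thus $\uTT(x;\alpha)$ is global for almost every $\alpha$, but not a single horizontal or vertical line can be added to the region in Theorem~\ref{thm:global}. We have no closed form for the arcs other than the two half-lines of Theorem~\ref{thm:finite}. They are characterized implicitly by Proposition~\ref{prop:poles}.

Under the hypothesis of Theorem~\ref{thm:global}, the principal value and the pole-counting sign can be dropped from the total integral formula \cite[Theorem~1.3]{Miller}. We also record a consequence for the model problem used in the applications.

\begin{Corollary}\label{cor:RHP}
Let $p\in\mathbb C\setminus\ii\mathbb Z$. If $\re p\ge0$ or $0<|\im p|\le1$, then Riemann--Hilbert Problem~$2.1$ of \cite{Miller} is solvable for every real $y$. If $\re p\ge0$, the potentials $\mathcal U(y)$ and $\mathcal V(y)$ obtained from it have no real zeros.
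\end{Corollary}

The paper is organized as follows. Section~\ref{sec:oscillator} identifies poles with quartic oscillators that have two vanishing Stokes multipliers. This device goes back to Its and Novokshenov \cite{IN} and to Masoero \cite{Masoero}, and it was applied to the Lax pair used here by Bertola, Chavez-Heredia, and Grava \cite{BCG}. Theorems~\ref{thm:global}, \ref{thm:finite}, and \ref{thm:sharp} are proved in Sections~\ref{sec:global}, \ref{sec:finite}, and \ref{sec:sharp}. For the half-plane we combine Hille's Green transform \cite{Hille} with an extremal argument for the product of two eigenfunctions. For the strip we modify the idea of Zhou's vanishing lemma \cite{Zhou} so that Schwarz symmetry is not needed. Appendix~\ref{app:WKB} contains a standard WKB formula used in Sections~\ref{sec:finite} and~\ref{sec:sharp}.

\subsection*{Notation}
From now on $u(x;\alpha):=\uTT(x;\alpha)$. We write $f^*(z):=\overline{f(\bar z)}$, $[f,g]:=fg'-f'g$, and $\sigma_3:=\operatorname{diag}(1,-1)$. For odd $k$, the symbol $\infty_k$ denotes infinity in the direction $\ee^{k\pi\ii/6}$.

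\section{An anharmonic oscillator representation of the poles}\label{sec:oscillator}

\subsection{Dependence on the parameter and B\"acklund transformations}\label{sec:Backlund}

\begin{Lemma}\label{lem:dependence}
For each $\alpha$, at most one solution of \eqref{eq:PII} satisfies \eqref{eq:asymp}. If $x_0$ is not a pole of $u(\cdot;\alpha_0)$, then $u(x;\alpha)$ is holomorphic in both variables near $(x_0,\alpha_0)$.
\end{Lemma}

\begin{proof}
With $u=-\ii(x/2)^{1/2}(1+v(t))$ and $t=\frac{2\sqrt2}3x^{3/2}$, equation \eqref{eq:PII} becomes
\begin{equation}\label{eq:v}
v''+v=-\frac{2\ii\alpha}{3t}-\frac{v'}t+\frac{1+v}{9t^2}-\frac32v^2-\frac12v^3.
\end{equation}
If $F$ is bounded and holomorphic for $\re t>T$, the only bounded solution of $v''+v=F$ there is $\frac12\int_{\mathbb R}\ee^{-|s|}F(t+\ii s)\,\dd s$, and $\sup(|v|+|v'|)\le2\sup|F|$. For $\alpha$ in a bounded set and all large $T$, this turns \eqref{eq:v} into a contraction of the ball $\sup(|v|+|v'|)\le\frac1{20}$. The fixed point is holomorphic in $\alpha$. Any solution obeying \eqref{eq:asymp} lies in the ball once $T$ is large enough, and so equals the fixed point. Holomorphic dependence is carried to $x_0$ by integrating \eqref{eq:PII} along a path avoiding the poles of $u(\cdot;\alpha_0)$.
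\end{proof}

Uniqueness gives the symmetry $u^*(x;\alpha)=-u(x;-\bar\alpha)$. For $\mu\in\mathbb C$, we define the Painlev\'e-XXXIV function $w_\mu$ by the first of the relations
\begin{equation}\label{eq:w}
w_\mu=\pm u'+u^2+\tfrac12x,\qquad2uw_\mu=\mu\pm w_\mu',\qquad\text{where }u=u\big(x;\mu\pm\tfrac12\big),
\end{equation}
taken with the upper sign. The second relation with the upper sign is then \eqref{eq:PII}.

The lower signs express the classical B\"acklund transformation. Indeed, \eqref{eq:v} improves the error term in \eqref{eq:asymp} to $-\alpha/(2x)+O(x^{-5/2})$, so that
\begin{equation}\label{eq:w-asymp}
w_\mu(x)=\ii\mu(2x)^{-1/2}+O\big(x^{-2}\big),\qquad x\to\infty,\qquad|\arg(x)|<\tfrac23\pi.
\end{equation}
For $\mu\neq0$, the function $\mu/w_\mu-u(x;\mu+\frac12)$ satisfies both relations \eqref{eq:w} with the lower sign, and hence solves \eqref{eq:PII} with $\alpha=\mu-\frac12$. By \eqref{eq:w-asymp} it obeys \eqref{eq:asymp}, so it equals $u(x;\mu-\frac12)$. The case $\mu=0$ of \eqref{eq:w} follows by continuity.

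From \eqref{eq:w} we obtain $w_\mu^*=w_{-\bar\mu}$ for all $\mu$. For $\mu\ne0$ we also obtain
\begin{gather}
2w_\mu w_\mu''-(w_\mu')^2=4w_\mu^3-2xw_\mu^2-\mu^2,\qquad w_\mu'''=6w_\mu w_\mu'-2xw_\mu'-w_\mu,\label{eq:P34}\\
w_{\mu+1}-w_{\mu-1}=-2\mu\,(1/w_\mu)'.\label{eq:shift}
\end{gather}

Near a pole, a solution of \eqref{eq:PII} has the form $\pm(x-x_0)^{-1}+O(x-x_0)$. By \eqref{eq:w}, the poles of $u(x;\alpha)$ of residue $\pm1$ are therefore exactly the poles of $w_{\alpha\pm1/2}$. We set
\[
P_\nu:=\{\text{real poles of }w_\nu\}.
\]
Then $P_\nu=P_{-\bar\nu}$, and the set of real poles of $u(x;\alpha)$ is $P_{\alpha+1/2}\cup P_{\alpha-1/2}$. At any pole $x_0$ of $w_\nu$, the relations \eqref{eq:w} give
\begin{equation}\label{eq:local}
w_\nu(x)=\frac2{(x-x_0)^2}+O(1),\qquad w_{\nu-1}(x_0)=0,\qquad w_{\nu-1}'(x_0)=\nu-1.
\end{equation}
We attach to this pole the number $\lambda:=w_{\nu-1}''(x_0)$.

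Both $x_0$ and $\lambda$ are locally holomorphic functions of $\nu$. To see this, put $\mu=\nu-1$, $u=u(x;\mu+\frac12)$, $v_1=1/u$, and $v_2=u(w_\mu'-\mu)$. Then $w_\mu=\mu v_1+\frac12v_1^2v_2$ and
\[
v_1'=1-\big(w_\mu-\tfrac12x\big)v_1^2,\qquad v_2'=2\big(w_\mu-\tfrac12x\big)(\mu+v_1v_2).
\]
This system is polynomial, and $v_1=0$, $v_1'=1$, $v_2=\lambda$ at $x_0$. The claim follows from Lemma~\ref{lem:dependence} and the implicit function theorem.

\subsection{The oscillator}

For $\nu,x,\lambda\in\mathbb C$, consider the equation
\begin{equation}\label{eq:osc}
\frac{\dd^2\psi}{\dd z^2}+\Big[\big(z^2-\tfrac12x\big)^2+2\ii\nu z-\lambda\Big]\psi=0,
\end{equation}
and put $\theta:=\frac13z^3-\frac12xz$ and $D:=\dd/\dd z+\ii\theta'$. By Sibuya's theorem \cite[Theorem~6.1]{Sibuya}, for each odd $k$ there is a unique solution $\psi_k$ such that
\begin{equation}\label{eq:canonical}
\psi_k(z)=\big(1+O(z^{-1})\big)\times\begin{cases}z^{-\nu-1}\ee^{\ii\theta},&k\equiv1\pmod4,\\ z^{\nu-1}\ee^{-\ii\theta},&k\equiv3\pmod4,\end{cases}
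\end{equation}
as $z\to\infty$ in closed subsectors of $|\arg(z)-\frac16k\pi|<\frac12\pi$. It is entire in $(z,\nu,x,\lambda)$, and \eqref{eq:canonical} may be differentiated. The solutions that decay at $\infty_k$ are the multiples of $\psi_k$. The Stokes multipliers $s_k$ are the entire functions of $(\nu,x,\lambda)$ defined by
\begin{equation}\label{eq:Stokes}
\psi_{k+2}=\psi_{k-2}+s_k\psi_k.
\end{equation}
Applying $\psi\mapsto\psi^*$ shows that
\begin{equation}\label{eq:s-conj}
s_{-k}(\nu,x,\lambda)=-\overline{s_k(-\bar\nu,\bar x,\bar\lambda)}.
\end{equation}

We call $(\nu,x,\lambda)$ \emph{admissible} if $s_1=s_{-1}=0$. In that case we write
\[
f:=\psi_{-1}=\psi_3,\qquad g:=\psi_1=\psi_{-3}.
\]
The formul\ae\ \eqref{eq:canonical} for $f$ and $g$ then hold uniformly in the closed right half-plane, and $[f,g]=2\ii$.

\subsection{Identification of the poles}\label{sec:RHP}

The following is \cite[Riemann--Hilbert Problem~2.1]{Miller}, written with constant jumps. Miller's variables are related to ours by $z=(\frac32)^{1/3}\zeta$, $y=-(\frac32)^{1/3}x$, and $\mu=\ii p$.

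\begin{rhp}\label{rhp}
Let $\mu\notin\mathbb Z$ and $\tau^2=\ee^{-2\pi\ii\mu}-1$. Find a $2\times2$ matrix $\mathbf Z(z;x)$ as follows.
\begin{itemize}
\item[]\textbf{Analyticity:} $\mathbf Z$ coincides with an entire function $\mathbf Z_j$ in each of the sectors $S_0\colon|\arg(z)|<\frac12\pi$, $S_{\pm1}\colon\frac12\pi<\pm\arg(z)<\frac56\pi$, and $S_{\pm2}\colon\frac56\pi<\pm\arg(z)<\pi$.
\item[]\textbf{Jump conditions:} $\mathbf Z_2=\mathbf Z_{-2}\ee^{-2\pi\ii\mu\sigma_3}$, and
\begin{gather*}
\mathbf Z_1=\mathbf Z_0\begin{bmatrix}1&0\\\tau&1\end{bmatrix},\qquad\mathbf Z_1=\mathbf Z_2\begin{bmatrix}1&\tau\ee^{2\pi\ii\mu}\\0&1\end{bmatrix},\\
\mathbf Z_0=\mathbf Z_{-1}\begin{bmatrix}1&\tau\\0&1\end{bmatrix},\qquad\mathbf Z_{-2}=\mathbf Z_{-1}\begin{bmatrix}1&0\\\tau\ee^{2\pi\ii\mu}&1\end{bmatrix}.
\end{gather*}
\item[]\textbf{Normalization:} $\mathbf Z\ee^{-\ii\theta\sigma_3}z^{\mu\sigma_3}=\mathbb I+O(z^{-1})$ uniformly as $z\to\infty$.
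\end{itemize}
\end{rhp}

We use the following facts from \cite[Section~2]{Miller}. The problem has a unique solution for all $x$ outside a discrete set, and the solution is holomorphic in $x$ there. Let $U(x)$ and $V(x)$ be the $(1,2)$ and $(2,1)$ entries of the coefficient of $z^{-1}$ in the normalization. Then
\begin{gather}
\frac{\partial\mathbf Z}{\partial z}=\begin{bmatrix}\ii(z^2-\frac12x+2UV)&2U'-2\ii Uz\\2V'+2\ii Vz&-\ii(z^2-\frac12x+2UV)\end{bmatrix}\mathbf Z,\qquad
\frac{\partial\mathbf Z}{\partial x}=\begin{bmatrix}-\frac12\ii z&\ii U\\-\ii V&\frac12\ii z\end{bmatrix}\mathbf Z,\label{eq:Lax}\\
\frac{U''}U=\frac{V''}V=2UV-\frac x2,\qquad2(UV'-U'V)=\mu,\qquad\frac{V'}V=u\big(x;\mu+\tfrac12\big).\label{eq:UV}
\end{gather}
It follows that $w_\mu=2UV$ and $u(x;\mu-\frac12)=-U'/U$.

The problem is solvable at every point $x_0$ where $w_\mu$ is regular. Indeed, $U$ and $V$ are holomorphic at $x_0$ by \eqref{eq:UV}, so the second equation in \eqref{eq:Lax} continues $\mathbf Z$ to $x_0$. The normalization persists by the maximum principle on a small circle about $x_0$.

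\begin{Proposition}\label{prop:poles}
If $x_0$ is a pole of $w_\nu$ and $\lambda=w_{\nu-1}''(x_0)$, then $(\nu,x_0,\lambda)$ is admissible. Conversely, if $(\nu,x_0,\lambda)$ is admissible and $\nu\notin\mathbb Z$, then $x_0$ is a pole of $w_\nu$, and
\begin{equation}\label{eq:cyclic}
s_3s_{-3}=\ee^{-2\pi\ii\nu}-1.
\end{equation}
\end{Proposition}

\begin{proof}
Put $\mu=\nu-1$. Admissibility is a closed condition, and $x_0$ and $\lambda$ depend continuously on $\nu$. So we may assume $\nu\notin\mathbb Z$ in the first assertion too.

By \eqref{eq:local}, $\mathbf Z(z;x_0)$ exists. By \eqref{eq:UV}, we have $V=0$, $2UV'=\mu\neq0$, and $4U'V'=w_\mu''=\lambda$ at $x_0$. The first equation in \eqref{eq:Lax} then gives $2V'Z_{1j}=DZ_{2j}$. Eliminating $Z_{1j}$ shows that $Z_{21}$ and $Z_{22}$ are nonzero solutions of \eqref{eq:osc}. The second column of $\mathbf Z$ has no jump between $S_0$ and $S_1$, so $Z_{22}$ decays at both $\infty_{-1}$ and $\infty_3$. Likewise $Z_{21}$ decays at both $\infty_1$ and $\infty_{-3}$. Hence $s_1=s_{-1}=0$.

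Conversely, let the triple be admissible, and put $\boldsymbol\psi_k:=(D\psi_k,\psi_k)^\top$. In the sectors $S_{-2},S_{-1},S_0,S_1,S_2$, form the matrix with columns $\frac1{2\ii}\boldsymbol\psi_j$ and $\boldsymbol\psi_k$, where respectively
\[
(j,k)=(-7,-5),\ (-3,-5),\ (1,-1),\ (5,3),\ (5,7).
\]
By \eqref{eq:canonical}, this matrix has the required normalization, with $V=0$. By \eqref{eq:Stokes}, its jumps have the required triangular shapes, with $s_3/(2\ii)$ and $2\ii s_{-3}$ in place of $\tau$ on the positive and negative imaginary axes. It has the required diagonal jump because $\psi_5=\ee^{-2\pi\ii\nu}\psi_{-7}$ and $\psi_7=\ee^{2\pi\ii\nu}\psi_{-5}$.

Computing $\mathbf Z_{-1}^{-1}\mathbf Z_1$ in the two possible ways gives \eqref{eq:cyclic} and determines the other two jumps. Since $s_3s_{-3}=\tau^2\ne0$, conjugation by a constant diagonal matrix produces a solution of Riemann--Hilbert Problem~\ref{rhp} with $V(x_0)=0$. So $u(x;\nu-\frac12)=V'/V$ has a pole of residue $+1$ at $x_0$.
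\end{proof}

\section{Proof of Theorem~\ref{thm:global}}\label{sec:global}

\subsection{The half-plane}

\begin{Lemma}\label{lem:half-plane}
If $(\nu,x,\lambda)$ is admissible and $x$ is real, then $\im\nu<0$.
\end{Lemma}

\begin{proof}
Suppose that $\im\nu\ge0$. The product $\Pi:=fg$ is entire, and
\begin{equation}\label{eq:product}
\Pi(z)=z^{-2}\big(1+O(z^{-1})\big),\qquad z\to\infty,\qquad\re z\ge0.
\end{equation}
On the imaginary axis $z=\ii t$, equation \eqref{eq:osc} reads
\[
\frac{\dd^2\psi}{\dd t^2}=\Big[\big(t^2+\tfrac12x\big)^2-2\nu t-\lambda\Big]\psi.
\]
The imaginary part of the bracket is $-\beta(t)$, where $\beta(t):=2t\im\nu+\im\lambda$ is affine and nondecreasing. Multiply by $\bar\psi$, take imaginary parts, and integrate from the end at which the solution decays. This gives
\begin{equation}\label{eq:flux}
\re\big(\bar ff'\big)(\ii t)=\int_t^\infty\beta(s)|f(\ii s)|^2\,\dd s,\qquad\re\big(\bar gg'\big)(\ii t)=-\int_{-\infty}^t\beta(s)|g(\ii s)|^2\,\dd s,
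\end{equation}
where primes denote $z$-derivatives.

Suppose first that $\beta\equiv0$. The equation in $t$ is then real, so $f(\ii t)$ and $g(\ii t)$ are constant multiples of real functions. By Schwarz reflection, $|\Pi(-\bar z)|=|\Pi(z)|$. Hence $\Pi\to0$ in all directions, and $\Pi\equiv0$ by Liouville's theorem. This contradicts \eqref{eq:product}.

Now suppose that $\beta\not\equiv0$. The first quantity in \eqref{eq:flux} is positive when $\beta(t)\ge0$, and the second is positive when $\beta(t)\le0$. So at every point of the imaginary axis at least one of them is positive.

By \eqref{eq:product}, $\Pi$ takes a positive real value on each large semicircle in the right half-plane, and it tends to zero there at infinity. Hence it takes a \emph{largest} positive real value in the closed right half-plane, say at $z_0$. By the open mapping theorem, $\re z_0=0$. Since
\[
\frac{g'}g-\frac{f'}f=\frac{2\ii}\Pi,
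\]
the numbers $f'/f$ and $g'/g$ have the same real part at $z_0$. One of these real parts is positive, so both are. Adding them gives $\re\Pi'(z_0)>0$. For small $\epsilon>0$, the equation $\Pi(z)=\Pi(z_0)+\epsilon$ therefore has a solution
\[
z=z_0+\epsilon/\Pi'(z_0)+O\big(\epsilon^2\big)
\]
with $\re z>0$. This contradicts the choice of $z_0$.
\end{proof}

\subsection{The strip}

\begin{Lemma}\label{lem:strip}
If $(\nu,x,\lambda)$ is admissible and $x$ is real, then $\re\nu\notin(0,1]$.
\end{Lemma}

\begin{proof}
Suppose that $a:=\re\nu\in(0,1]$. By Lemma~\ref{lem:half-plane}, $\nu$ is not real. By \eqref{eq:cyclic}, the number
\[
\gamma:=\frac{\overline{s_{-3}}}{s_3}=\frac{|s_{-3}|^2}{\ee^{-2\pi\ii\nu}-1}
\]
is well defined, and it is real exactly when $a=\frac12$ or $a=1$. For $L=1$ and $L=D$, define the entire function
\[
H_L:=(Lf)f^*+\gamma(Lg)g^*.
\]
The constant $\gamma$ is chosen so that $H_L$ has no exponential growth in the upper half-plane. Indeed, if we substitute $f^*=\psi_{-5}^*+\overline{s_{-3}}\,g^*$ and $Lg=L\psi_5-s_3Lf$, the terms in $(Lf)g^*$ cancel. With one more use of \eqref{eq:Stokes}, we find
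\begin{align*}
H_L&=(L\psi_3)\psi_{-5}^*+\gamma(L\psi_5)\psi_{-3}^*\\
&=(L\psi_7)\psi_{-5}^*+\gamma(L\psi_5)\psi_{-7}^*+\mathrm{const}\cdot(L\psi_5)\psi_{-5}^*.
\end{align*}

Apply \eqref{eq:canonical} to the definition of $H_L$ for $0\le\arg(z)\le\frac12\pi$, to the first line above in $\overline{S_1}$, and to the second line in $\overline{S_2}$. Let $\varepsilon(z)$ equal $|\ee^{2\ii\theta(z)}|$ in $\overline{S_2}$ and zero elsewhere. Then, as $z\to\infty$ with $\im z\ge0$,
\begin{align}
H_1&=z^{2a-2}+O\big(|z|^{2a-3}+|z|^{-2}\big),\label{eq:H1}\\
H_D&=(\nu-1)z^{2a-3}+O\big(|z|^{2a-4}+|z|^{-2a}+\varepsilon(z)\big).\label{eq:HD}
\end{align}
For large $z\in\overline{S_2}$, $\im\theta$ is at least a positive multiple of $|z|^3(\pi-\arg(z))$. So on the upper semicircle of large radius $R$ we have $\varepsilon\le1$ and $\int\varepsilon\,|\dd z|=O(R^{-2})$.

\emph{The case $0<a\le\frac12$.} On the real axis $H_1=|f|^2+\gamma|g|^2$, so
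\[
\im\int_{-R}^RH_1\,\dd z=\im\gamma\int_{-R}^R|g|^2\,\dd z.
\]
By Cauchy's theorem and \eqref{eq:H1}, the left-hand side tends to $0$ if $a<\frac12$ and to $-\pi$ if $a=\frac12$. This is impossible, since $\im\gamma\ne0$ in the first case and $\im\gamma=0$ in the second.

\emph{The case $\frac12<a<1$.} By \eqref{eq:HD}, $\int_{-R}^RH_D\,\dd z\to0$. Every solution of \eqref{eq:osc} is $O(|z|^{a-1})$ on the real axis, and there $\re(\bar\psi D\psi)=\frac12(|\psi|^2)'$. Therefore
\[
\int_{-R}^R\im\big(\bar fDf\big)\,\dd z+\gamma\int_{-R}^R\im\big(\bar gDg\big)\,\dd z\to0.
\]
Both integrals are real and $\gamma$ is not, so each integral tends to zero.

Put $\phi:=\ee^{\ii\theta}f$, so that $\bar\phi\phi'=\bar fDf$ on the real axis. On the upper semicircle we have $\phi=O(R^{a-1})$ and $\phi'=O(R^{a-2}+R^{1-a}\varepsilon)$; in $\overline{S_2}$ this follows from $f=\psi_7-s_5\psi_5$. Green's formula on the upper half-disk $B_R$ now gives
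\[
2\iint_{B_R}|\phi'|^2\,\dd A=\im\oint_{\partial B_R}\bar\phi\phi'\,\dd z=\int_{-R}^R\im\big(\bar fDf\big)\,\dd z+O\big(R^{2a-2}\big)\to0.
\]
So $\phi$ is constant, which contradicts $\phi\sim z^{\nu-1}$ as $z\to+\infty$.

\emph{The case $a=1$.} Now $H_1$ and $H_D$ are bounded in the closed upper half-plane. Since $\gamma$ is real, $H_1^*=H_1$ and $H_D+H_D^*=H_1'$. Liouville's theorem shows first that $H_1$ is constant, and then that $H_D$ is constant. But \eqref{eq:HD} gives $zH_D\to\nu-1\ne0$ as $z\to+\infty$, a contradiction.
\end{proof}

Combining Proposition~\ref{prop:poles}, the two lemmas, and $P_\nu=P_{-\bar\nu}$, we obtain
\begin{equation}\label{eq:empty}
P_\nu=\varnothing\qquad\text{if }\im\nu\ge0\text{ or }0<|\re\nu|\le1.
\end{equation}
Taking $\nu=\alpha\pm\frac12$ proves Theorem~\ref{thm:global}.

Corollary~\ref{cor:RHP} follows as well. With $\mu=\ii p$, \eqref{eq:empty} shows that $w_\mu$ is regular on $\mathbb R$, which implies solvability by Section~\ref{sec:RHP}. A real zero of $U$ or $V$ would be a real pole of $u(x;\mu\mp\frac12)$, and there is none if $\im\mu=\re p\ge0$.

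\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

We must show that $P_\nu$ is infinite exactly when $\re\nu=0$ and $\im\nu<0$. By \eqref{eq:asymp}, $P_\nu$ is bounded above. If $\re\nu\notin\mathbb Z$, it is also bounded below by \cite[Theorem~1.2]{Miller}, and hence finite. In view of \eqref{eq:empty} and $P_\nu=P_{-\bar\nu}$, it remains to treat
\[
\nu=n+\ii b,\qquad n=0,1,2,\dots,\qquad b<0.
\]

\subsection{The case $n=0$}

Here $w_\nu$ is real on $\mathbb R$. It has no real zeros, because by \eqref{eq:P34} its slope at a zero is $\pm\ii b$. It is positive near $+\infty$ by \eqref{eq:w-asymp}, and it does not change sign at its poles. So $W:=w_\nu^{1/2}$ is positive between consecutive poles, and \eqref{eq:P34} becomes
\[
W''=W^3-\frac x2W+\frac{b^2}{4W^3}.
\]
For $x\le0$ the right-hand side is at least $\max\{|b|,W^3\}$.

Suppose that there are no poles near $-\infty$. Then $W''\ge|b|$ forces $W\to\infty$ and $W'\to-\infty$ as $x\to-\infty$. The inequality $W''\ge W^3$ next gives $-W'\ge\frac12W^2$ for large negative $x$. So $W$ blows up at a finite point, a contradiction. Hence $P_\nu$ is infinite.

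\subsection{The case $n\ge1$}

Suppose that $x_0\to-\infty$ along a sequence in $P_\nu$, and let $\lambda=w_{\nu-1}''(x_0)$. After passing to a subsequence, either $\lambda/x_0^2\to0$ or $x_0/\lambda^2\to0$. We exclude each alternative.

\emph{Suppose that $\lambda/x_0^2\to0$.} With $h=|x_0/2|^{-3/2}$ and $z=h^{-1/3}t$, equation \eqref{eq:osc} becomes $h^2\psi_{tt}+Q\psi=0$, where
\[
Q(t)=\big(t^2+1\big)^2+2\ii\nu ht-4\lambda/x_0^2\to\big(t^2+1\big)^2.
\]
On the line $t=s\ee^{5\pi\ii/6}$, $s\in\mathbb R$, we have $\im((t^2+1)\,\dd t)=\frac12(s^2+1)\,\dd s$. So this line is progressive for $(t^2+1)^2$ in the sense of Appendix~\ref{app:WKB}.

Let $C_\pm$ be small positively oriented circles about $\pm\ii$. Since $s_1=s_{-1}=0$, Lemma~\ref{lem:WKB} applied to $Q$ and to $Q^*$ (see \eqref{eq:s-conj}) gives
\[
\exp\bigg(\frac\ii h\oint_{C_\pm}\sqrt Q\,\dd t\bigg)\to-1.
\]
By \eqref{eq:residue}, the product of these two exponentials is $\ee^{-2\pi\ii\nu}$. Hence $\ee^{-2\pi\ii\nu}=1$, which contradicts $b\ne0$.

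\emph{Suppose that $x_0/\lambda^2\to0$.} Then $\lambda\to\infty$. Put $\mu_j:=\nu-1-2j$, and note that $\mu_j\neq0$. Starting from $x_0$, we construct points $x_j=x_0+O(\lambda^{-1})$, $0\le j\le n$, such that
\begin{equation}\label{eq:chain}
w_{\mu_j}(x_j)=0,\qquad w_{\mu_j}'(x_j)=\mu_j,\qquad w_{\mu_j}''(x_j)=\lambda(1+o(1)).
\end{equation}
For $j=0$ this follows from \eqref{eq:local} and the definition of $\lambda$.

Given $x_j$, set $\Omega_j(t):=\lambda w_{\mu_j}(x_j+t/\lambda)$. By \eqref{eq:P34},
\[
\Omega_j'''=6\lambda^{-3}\Omega_j\Omega_j'-2\lambda^{-2}(x_j+t/\lambda)\Omega_j'-\lambda^{-3}\Omega_j.
\]
All the coefficients tend to zero, so $\Omega_j(t)\to\mu_jt+\frac12t^2$ uniformly on compact subsets of $\mathbb C$. By Hurwitz's theorem, in any fixed large disk $\Omega_j$ eventually has exactly two zeros. One is $t=0$. The other defines the point
\[
x_{j+1}=x_j-\frac{2\mu_j+o(1)}\lambda.
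\]
There $w_{\mu_j}''=\lambda(1+o(1))$ and $w_{\mu_j}'=-\mu_j+o(1)$. By \eqref{eq:P34} the slope at a zero is $\pm\mu_j$, so it is exactly $-\mu_j$. By \eqref{eq:w}, $u(x;\mu_j-\frac12)$ then has a pole of residue $-1$ at $x_{j+1}$, which is thus a pole of $w_{\mu_j-1}$. Now \eqref{eq:shift} and \eqref{eq:local} give
\[
w_{\mu_j-2}(x)=w_{\mu_j}(x)+2(\mu_j-1)(x-x_{j+1})+O\big((x-x_{j+1})^3\big).
\]
This proves \eqref{eq:chain} for $j+1$.

Since $\mu_0+\dots+\mu_{n-1}=\ii nb$, we have
\begin{equation}\label{eq:gap}
\lambda(x_n-x_0)\to-2\ii nb\ne0.
\end{equation}
On the other hand, $\mu_{n-1}=-\bar\mu_0$, so $w_{\mu_{n-1}}=w_{\mu_0}^*$. As $x_0$ is real, $w_{\mu_{n-1}}$ vanishes at $x_0$ with slope $\bar\mu_0=-\mu_{n-1}$. Because $\lambda(x_0-x_{n-1})$ is bounded, $x_0$ must be one of the two zeros $x_{n-1}$ and $x_n$, and the slope shows that $x_0=x_n$. This contradicts \eqref{eq:gap}, and Theorem~\ref{thm:finite} is proved.

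\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The main step is to show that the bound $1$ in \eqref{eq:empty} is sharp on every vertical line.

\begin{Proposition}\label{prop:existence}
For each $a>1$ there is an unbounded sequence of values $\nu$ with $\re\nu=a$ and $P_\nu\ne\varnothing$.
\end{Proposition}

We prove it by constructing admissible triples near a family of real quartics.

\subsection{A family of quartics and its periods}

For $r=\rho\ee^{\ii\varphi}$ with $\rho>0$ and $\frac12\pi\le\varphi\le\frac23\pi$, let
\begin{gather*}
Q_0(t):=t(t+1)(t-r)(t-\bar r),\\
I:=\int_0^r\sqrt{Q_0}\,\dd t,\qquad\omega:=\int_0^r\frac{\dd t}{\sqrt{Q_0}},\qquad\eta:=\int_0^r\frac{t\,\dd t}{\sqrt{Q_0}},\qquad d:=\int_{-1}^0|Q_0|^{1/2}\,\dd t.
\end{gather*}
The paths are straight. The square root is positive for $t>0$ and is continued to the segment $(0,r)$ through the sector $0\le\arg(t)<\varphi$.

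On this segment, $\arg Q_0=2\varphi-\pi+\arg(t+1)+\arg(t-\bar r)$, where $0<\arg(t+1)<\varphi$ and $\pi-\varphi\le\arg(t-\bar r)\le\frac12\pi$. Therefore
\[
\tfrac32\varphi<\arg\big(\sqrt{Q_0}\,\dd t\big)<\tfrac52\varphi-\tfrac14\pi,\qquad-\tfrac1{12}\pi<\arg\big(\dd t/\sqrt{Q_0}\big)<\tfrac13\pi.
\]
It follows that $\re I<0$, that $\re\omega>0$, that $c:=\im\omega/\re\omega$ satisfies $|c|\le\sqrt3$, and that
\begin{equation}\label{eq:ImI}
\im I>0\quad\text{for }\varphi=\tfrac12\pi,\qquad\im I<0\quad\text{for }\varphi=\tfrac23\pi.
\end{equation}

Set $N:=\im\eta-c\re\eta$. We claim that, uniformly in $\varphi$,
\begin{equation}\label{eq:N}
N\to0\quad\text{as }\rho\to0,\qquad N\to\tfrac12\pi\quad\text{as }\rho\to\infty.
\end{equation}
Write
\[
\eta=\int_0^r\Big(\frac t{t+1}\Big)^{1/2}\frac{\dd t}{\sqrt{(t-r)(t-\bar r)}}.
\]
After the substitution $t=rs$, the second factor does not depend on $\rho$, and the first is uniformly bounded. So $\eta\to0$ as $\rho\to0$.

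As $\rho\to\infty$, $\eta$ tends to $\int_0^r\dd t/\sqrt{(t-r)(t-\bar r)}$. The imaginary part of this integral is $\frac12\pi$, as one sees by integrating from $0$ to $\re r$ and then vertically. Moreover,
\[
\rho\omega=\int_0^r\frac{\dd t}{\sqrt{t(t+1)}}+O(1)=\ln\rho+O(1),
\]
so $c\to0$. This proves \eqref{eq:N}.

\subsection{Progressive paths}

Both hypotheses of Lemma~\ref{lem:WKB} hold for $Q_0$. The paths are those of the classical problem of tunneling through a barrier.

Continue $\xi(t):=\int_0^t\sqrt{Q_0}\,\dd t$ from $t>0$ along the real axis, passing below $0$ and above $-1$. Then $\xi$ is real for $t>0$, it runs from $0$ to $\ii d$ as $t$ runs from $0$ to $-1$, and $\xi-\ii d$ is negative for $t<-1$. Fix $T$ large and then $\epsilon>0$ small. Using this continuation, lift to a neighborhood of $[-T,T]$ the polygon with successive vertices
\[
\xi(T)-2\ii\epsilon,\quad-\ii\epsilon,\quad-\epsilon,\quad\ii\epsilon,\quad\ii(d-\epsilon),\quad\ii d+\epsilon,\quad\ii(d+\epsilon),\quad\xi(-T)+2\ii\epsilon.
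\]
Join the two ends to $\infty_{-1}$ and $\infty_5$ by rays. The function $\im\xi$ increases strictly along the polygon. It also does so along the rays, where $\sqrt{Q_0}/t^2$ is close to $1$. We obtain a progressive path from $\infty_{-1}$ to $\infty_5$, with $0$ and $r$ above it and with $-1$ and $\bar r$ below it.

Replacing the part before the real point $\xi=\ii\epsilon$ by its complex conjugate gives a progressive path from $\infty_1$ to $\infty_5$. The loop $C$ of Lemma~\ref{lem:WKB} may be taken around the segment $[0,r]$, and $\oint_C\sqrt{Q_0}\,\dd t=2I$.

\subsection{Solution of the quantization conditions}

Since $a>1$, \eqref{eq:N} provides $0<\rho_1<\rho_2$ such that, for all $\varphi$,
\begin{equation}\label{eq:faces}
aN<\tfrac12\pi\quad\text{for }\rho=\rho_1,\qquad aN>\tfrac12\pi\quad\text{for }\rho=\rho_2.
\end{equation}
Let $m$ be a large integer. For $(\rho,\varphi,\kappa_1,\kappa_2)$ in the box $\mathcal B:=[\rho_1,\rho_2]\times[\frac12\pi,\frac23\pi]\times[-1,1]^2$, define
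\[
h:=\frac{-\re I}{\pi m-\kappa_1}>0,\qquad\ell:=\frac{\kappa_2-a\re\eta}{\re\omega}\in\mathbb R,\qquad Q_\pm(t):=Q_0(t)\pm2\ii h(at+\ell).
\]
Let $(\nu,x,\lambda)$ be the triple associated with $(Q_+,h)$ in Appendix~\ref{app:WKB}. The coefficients of $t^3$ and $t^2$ in $Q_+$ are real, so $x$ is real. Comparing linear terms gives $\re\nu=a$. Since $Q_-=Q_+^*$, \eqref{eq:s-conj} shows that this triple is admissible if $s_1=0$ for both $Q_+$ and $Q_-$.

Put $\delta:=a\eta+\ell\omega$. By compactness, Lemma~\ref{lem:WKB} applies uniformly on $\mathcal B$ when $m$ is large. Expanding $\sqrt{Q_\pm}$ on $C$, we find that the multipliers for $Q_\pm$ satisfy $s_3\ne0$ and
\[
1+s_1s_3=-\exp\big(2\ii(I/h\pm\ii\delta+e_\pm)\big),
\]
where the functions $e_\pm$ are continuous on $\mathcal B$ and uniformly $O(m^{-1})$. It therefore suffices to solve the two equations
\begin{equation}\label{eq:quantization}
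I/h\pm\ii\delta+e_\pm=-\pi m\mp\tfrac12\pi.
\end{equation}

By construction, $\re I/h+\pi m=\kappa_1$, $\re\delta=\kappa_2$, and $\im\delta=aN+c\kappa_2$. Set $E_1:=\frac12(e_++e_-)$ and $E_2:=\frac1{2\ii}(e_+-e_-)$. Then \eqref{eq:quantization} is equivalent to the vanishing of the four real functions
\[
aN-\tfrac12\pi+\im E_2-c\re E_2,\qquad\im I+h\im E_1,\qquad\kappa_1+\re E_1,\qquad\kappa_2+\re E_2.
\]
By \eqref{eq:faces} and \eqref{eq:ImI}, for large $m$ the $j$th function has opposite signs on the two faces of $\mathcal B$ where the $j$th coordinate is extreme. By the Poincar\'e--Miranda theorem \cite{Kulpa}, continuous functions with this property have a common zero in the box. So every large $m$ gives an admissible triple with $x$ real and $\re\nu=a$.

At this zero, $\im I=O(h^2)$. Contract a large circle onto the segment $[-1,0]$ and onto an arc from $\bar r$ to $r$ that crosses the positive axis. Then \eqref{eq:residue} gives
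\[
-2\pi h\nu=\pm2\ii d\pm4\ii\im I+O(h).
\]
Since $d$ is bounded away from zero on $\mathcal B$, we have $|\nu|\to\infty$ as $m\to\infty$. In particular $\nu\notin\mathbb Z$ for large $m$, and $x\in P_\nu$ by Proposition~\ref{prop:poles}. This proves Proposition~\ref{prop:existence}.

\subsection{The exceptional set}

Taking $\alpha=\nu-\frac12$ in Proposition~\ref{prop:existence} shows that $\mathcal E$ has unbounded intersection with each vertical line in $\re\alpha>\frac12$. The symmetry $\alpha\mapsto-\bar\alpha$ covers $\re\alpha<-\frac12$, and Theorem~\ref{thm:finite} covers $\re\alpha=\pm\frac12$. Together with Theorems~\ref{thm:global} and~\ref{thm:finite}, this gives both projections of $\mathcal E$.

By Section~\ref{sec:Backlund}, the set of pairs $(x,\alpha)$ such that $x$ is a pole of $u(\cdot;\alpha)$ is closed in $\mathbb C^2$. Near each of its points it is the graph of a holomorphic function $x=X(\alpha)$, and countably many such graphs cover it.

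For fixed real $x_0$, the parameters $\alpha$ for which $x_0$ is a pole thus form a closed analytic subset of $\mathbb C$. By Theorem~\ref{thm:global} this subset is not all of $\mathbb C$, so it is discrete. Hence no $X$ is a real constant. Therefore $\mathcal E$ is a countable union of zero sets of harmonic functions $\im X\not\equiv0$, and each such zero set is a countable union of real-analytic arcs. This completes the proof of Theorem~\ref{thm:sharp}.

\appendix
\section{A WKB formula for the Stokes multipliers}\label{app:WKB}

Let $Q$ be a monic quartic whose zeros have mean $t_{\mathrm c}$, and let $h>0$. The substitution $z=h^{-1/3}(t-t_{\mathrm c})$ takes $h^2\psi_{tt}+Q\psi=0$ to \eqref{eq:osc}, with $(\nu,x,\lambda)$ defined by
\[
h^{-4/3}Q(t)=\big(z^2-\tfrac12x\big)^2+2\ii\nu z-\lambda.
\]
With $\sqrt Q\sim t^2$ at infinity, integration over a large positively oriented circle gives
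\begin{equation}\label{eq:residue}
\frac1h\oint\sqrt Q\,\dd t=-2\pi\nu.
\end{equation}

Consider a simple, piecewise smooth path from $\infty_j$ to $\infty_k$ that begins and ends with straight rays and avoids the zeros of $Q$. We call it \emph{progressive} for $Q$ if $\im(\sqrt Q\,\dd t)/|\sqrt Q\,\dd t|$ has constant sign and is bounded away from zero along it. Such a path remains progressive for all nearby monic quartics.

\begin{Lemma}\label{lem:WKB}
Let $Q_0$ be a monic quartic. The following hold for small $h$, uniformly for monic quartics $Q$ near $Q_0$.
\begin{enumerate}
\item[(i)] Suppose that $Q_0$ has a progressive path from $\infty_{-1}$ to $\infty_5$, with exactly two zeros, counted with multiplicity, on the side containing $\infty_3$. Let $C$ be a positively oriented loop around these zeros on that side. Then
\[
1+s_1s_3=-\exp\bigg(\frac\ii h\oint_C\sqrt Q\,\dd t\bigg)\big(1+O(h)\big).
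\]
\item[(ii)] If $Q_0$ has a progressive path from $\infty_1$ to $\infty_5$, then $s_3\ne0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the Liouville--Green theorem \cite[Chapter~6, Theorem~11.1]{Olver}. Along a progressive path, the solution decaying at a given end equals a constant multiple of one of the functions
\[
G_\pm:=Q^{-1/4}\exp\bigg({\pm}\frac\ii h\int_{t_0}^t\sqrt Q\,\dd t\bigg),
\]
continued from that end, times $1+O(h)$. Its derivative is the same expression multiplied by $\pm\ii h^{-1}\sqrt Q\,(1+O(h))$. The errors are controlled by $h\int|Q^{-1/4}(Q^{-1/4})''|\,|\dd t|$ and $h\sup|Q'Q^{-3/2}|$, so they are uniform for $Q$ near $Q_0$.

In case (ii) it follows that $\psi_1$ grows at $\infty_5$. Since $\psi_5=\psi_1+s_3\psi_3$ decays there, $s_3\ne0$.

In case (i), take $t_0$ far out on the initial ray, and define $G_\pm$ near infinity for $-\frac13\pi<\arg(t)<\pi$. By \eqref{eq:canonical} there are constants $c_\pm\neq0$ with $\psi_{-1}\sim c_-G_-$, $\psi_1\sim c_+G_+$, and $\psi_5\sim c_+G_+$ as $t\to\infty$ in the respective sectors. Evaluating the Wronskian in $t$ at $+\infty$ gives $[\psi_{-1},\psi_1]=2\ii c_+c_-/h$.

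Now continue $G_+$ from $\infty_5$ back to $t_0$ along the path. This completes a loop around the two zeros, and so multiplies $G_+$ by $-\exp\big(\frac\ii h\oint_C\sqrt Q\,\dd t\big)$, the sign coming from $Q^{-1/4}$. Evaluating at $t_0$, we get
\[
[\psi_{-1},\psi_5]=-\frac{2\ii c_+c_-}h\exp\bigg(\frac\ii h\oint_C\sqrt Q\,\dd t\bigg)\big(1+O(h)\big).
\]
Finally, \eqref{eq:Stokes} gives $[\psi_{-1},\psi_5]=(1+s_1s_3)[\psi_{-1},\psi_1]$.
\end{proof}

\end{document}
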